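\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharp conditions for finite energy solutions]{Necessary and sufficient conditions for finite energy solutions of $1$-Laplace equations with gradient, singular and $L^1$ terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $-\Delta_1u+g(u)|Du|=h(u)f$ in a bounded Lipschitz set, with $0\le f\in L^1$. The continuous functions $g>0$ and $h\ge0$ may be unbounded both at the origin and at infinity. We give three conditions on $g$ and $h$ under which a $BV$ solution exists for every datum (locally bounded away from zero, if $g$ is not integrable at the origin). We prove that they are also necessary whenever $he^{-\Gamma}$ is strictly decreasing, where $\Gamma'=g$; this covers every positive nonincreasing $h$. The counterexamples are obtained by corrugating level sets so that their area grows almost as fast as under the inverse mean curvature flow.
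\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns nonnegative solutions of
\begin{equation}\label{pb}
\begin{cases}
-\Delta_1u+g(u)|Du|=h(u)f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$, $N\ge2$, is a bounded open set with Lipschitz boundary and $0\le f\in L^1(\Omega)$. Our standing assumptions are
\begin{equation}\label{standing}
\begin{gathered}
g:(0,\infty)\to(0,\infty)\ \text{ is continuous},\\
h:[0,\infty)\to[0,\infty]\ \text{ is continuous, finite on }(0,\infty),\text{ and }h(0)>0 .
\end{gathered}
\end{equation}
We ask for which $g$ and $h$ the problem has a finite energy solution, that is, a solution in $BV(\Omega)$, for every datum.

\medskip
For $g\equiv h\equiv1$ the equation is an inhomogeneous version of the level set formulation of the inverse mean curvature flow \cite{HI}. It was solved by Maz\'on and Segura de Le\'on \cite{MS} for $f\in L^q(\Omega)$, $q>N$, and by Latorre and Segura de Le\'on \cite{LS} for $f\in L^1(\Omega)$. Balducci, Oliva and Petitta \cite[Theorem 4.4]{BOP} found a finite energy solution of \eqref{pb} for every positive $f\in L^1(\Omega)$ when $g$ is bounded, $\liminf_{s\to\infty}g(s)>0$, $h$ is bounded at infinity, and $h(s)\le cs^{-\gamma}$ near zero with $\gamma\le1$. They also treated $g$ unbounded at infinity, and nonnegative data; in the latter case their equation contains the factor $\chi^*_{\{u>0\}}$ if $h(0)=\infty$. Balducci \cite{Bal} allowed $g(s)\le cs^{-\theta}$ near zero, with $\theta<1$, $\theta+\gamma\le1$ and $f\in L^N(\Omega)$.

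The strongest result we are aware of is reported by Mart\'inez Aparicio, Oliva and Petitta in the introduction of \cite{MOP2}, to which we refer for its source; we know it only through that account. It gives a finite energy solution for positive $f\in L^1(\Omega)$ if $g$ is integrable at zero and does not vanish at infinity and $h$ is bounded at infinity, with no restriction on $h$ at zero. It also gives uniqueness if $h$ is nonincreasing. For $g\equiv0$, the irrelevance of the growth of $h$ at zero was shown in \cite{MOP1}. The paper \cite{MOP2} itself treats non-integrable $g$ when the gradient term has the opposite sign.

\medskip
These results give sufficient conditions. Our purpose is to find the exact ones. Set
\begin{equation}\label{GWL}
\Gamma(s)=\int_1^sg(\sigma)\,d\sigma,\qquad W(s)=\int_0^se^{\Gamma(\sigma)}\,d\sigma,\qquad \Lambda(s)=h(s)e^{-\Gamma(s)}W(s),
\end{equation}
and consider
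\begin{align}
&\limsup_{s\to\infty}\Lambda(s)<\infty,\tag{H1}\label{H1}\\
&g/h\ \text{ is integrable near the origin},\tag{H2}\label{H2}\\
&g\in L^1(0,1)\quad\text{or}\quad\limsup_{s\to0}\Lambda(s)<\infty.\tag{H3}\label{H3}
\end{align}
We call $0\le f\in L^1(\Omega)$ \emph{admissible} if either $g\in L^1(0,1)$, or $f$ is bounded away from zero on compact subsets of $\Omega$. The latter requirement is familiar from the case of the Laplacian \cite{ACLMOP}. We prove the following.
\begin{itemize}
\item Under \eqref{H1}--\eqref{H3} there is a finite energy solution for every admissible datum (Theorem \ref{thm:exist}). No monotonicity is needed, and no characteristic function appears in the equation.
\item If $he^{-\Gamma}$ is strictly decreasing, then each of \eqref{H1}--\eqref{H3} is necessary, in every $\Omega$ and already for positive data. If in addition $g\in L^1(0,1)$, the solution is unique (Theorem \ref{thm:sharp}).
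\end{itemize}
The existence results quoted above for \eqref{pb} with $g>0$ all fall under the first statement. That statement also allows $g$ to vanish at infinity, $h$ to be unbounded at infinity, and $g$ to be non-integrable at zero. If $g=s^{-\theta}$ and $h=s^{-\gamma}$ near zero with $\theta\ge1$, then \eqref{H2} and \eqref{H3} amount to
$$\theta-1<\gamma\le\theta .$$
So the singularity of $h$ must be strong enough to produce a solution and, in contrast with the case of an integrable $g$, mild enough to keep its energy finite.

\medskip
As in \cite{MS,BOP}, we multiply the equation by $e^{-\Gamma(u)}$. This leads to an exact formula for the perimeter of the level sets, and to the identity $\int_\Omega|Du|=\int_\Omega\Lambda(u)f$. Necessity is harder. Along a solution the perimeter of $\{u>s\}$ can grow at most like $e^{\Gamma(s)}$, and to exploit large values of $\Lambda$ one needs solutions which almost attain this rate while the sets shrink. Radial solutions cannot do this. We construct such solutions by iterated corrugations, a device borrowed from Nash and Kuiper \cite{Nash,Kuiper}.

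\medskip
Section \ref{sec:prel} collects the tools. Section \ref{sec:exist} contains the notion of solution and the existence theorem. Section \ref{sec:sharp} deals with uniqueness and necessity. Section \ref{sec:rem} gives examples and states what remains open.

\section{Notation and preliminary results}\label{sec:prel}

We write $v\wedge k=\min\{v,k\}$ and $T_\alpha^\beta(v)=\max\{\alpha,v\wedge\beta\}$. The ball $B_r$ is centered at the origin, $\Per(E)$ is the perimeter of $E$ in $\R^N$, and $|\partial E|=\mathcal H^{N-1}(\partial E)$ for Lipschitz sets. The measures $dx$ and $d\mathcal H^{N-1}$ are omitted from integrals.

\subsection{$BV$ functions and pairings}
For $BV$ functions we follow \cite{AFP}. Given an open set $U$, let
$$X(U)=\{w\in BV_\loc(U)\cap L^\infty_\loc(U):D^jw=0\}.$$
Functions without jump part are identified with their precise representatives. They satisfy $|Dw|(\{w=c\})=0$ for every $c$.

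Let $\DM(U)$ be the space of bounded vector fields whose divergence is a finite measure, and let $\DM_\loc(U)$ be its local version. We use the following facts from \cite{An,CF,Ca,CDC}. If $A\in\DM_\loc(U)$ and $w\in BV_\loc(U)\cap L^\infty_\loc(U)$, the pairing $(A,Dw)$ is a measure, and
\begin{equation}\label{prod}
\diver(wA)=w^*\diver A+(A,Dw),\qquad|(A,Dw)|\le\|A\|_\infty|Dw|.
\end{equation}
If $w,\omega\in X(U)$ and $\psi$ is locally Lipschitz and piecewise $C^1$, then
\begin{equation}\label{chain}
D\psi(w)=\psi'(w)Dw,\qquad(A,D\psi(w))=\psi'(w)(A,Dw),\qquad(\omega A,Dw)=\omega(A,Dw).
\end{equation}
A field $A\in\DM(\Omega)$ has a normal trace with $|[A,\nu]|\le\|A\|_\infty$. For $w\in BV(\Omega)\cap L^\infty(\Omega)$ one has $[wA,\nu]=w[A,\nu]$ and
\begin{equation}\label{green}
\int_\Omega w^*\diver A+\int_\Omega(A,Dw)=\int_{\partial\Omega}w[A,\nu].
\end{equation}

We note two consequences. First, if $|A|\le\omega\in BV(\Omega)\cap L^\infty(\Omega)$, then $|[A,\nu]|\le\omega$; to see this, consider $A/(\omega+\eps)$. Second, a bounded field $A$ with $\diver A\le\mu$ for a finite measure $\mu$ belongs to $\DM(\Omega)$. Indeed, one can test with $1\wedge(n\dist(x,\partial\Omega)-1)^+$, whose gradients are bounded in $L^1(\Omega)$.

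\subsection{The case $g\equiv1$}
We say that $w$ solves $(P_F)$ if $w\in BV(\Omega)$ is nonnegative, has zero trace and no jump part, and there is $z\in\DM_\loc(\Omega)$ with $\|z\|_\infty\le1$ such that
$$-\diver z+|Dw|=F,\qquad(z,D(w\wedge k))=|D(w\wedge k)|\quad\text{for all }k>0 .$$
We rely on the following two results.

\begin{theorem}\label{known}
{\rm(a)} {\rm(A special case of \cite[Theorem 4.4]{BOP}.)} Let $0<f\in L^1(\Omega)$. Let $h_0\ge0$ be bounded and continuous on $[0,\infty)$ with $h_0(0)>0$, or let $h_0(s)=1/s$. Then there is $w$ which solves $(P_F)$ with $F=h_0(w)f\in L^1_\loc(\Omega)$.

{\rm(b)} {\rm(\cite[Section 3.2]{LS}.)} If $0\le F\in L^1(\Omega)$, then $(P_F)$ has at most one solution with $z\in\DM(\Omega)$.
\end{theorem}

\subsection{The equation in divergence form}

\begin{defin}
Let $v:U\to\R$ be measurable and let $G\in L^1_\loc(U)$. We call $(v,Z)$ a \emph{pair with source $G$} in $U$ if $|Z|\le e^{-v}$, $-\diver Z=G$, and for every $k\in\R$ the function $w=v\wedge k$ belongs to $X(U)$ and satisfies $(Z,Dw)=e^{-w}|Dw|$.
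\end{defin}

In particular $v$ is locally bounded from below. If $(v,Z)$ is a pair, then so are $(v\wedge k,Z)$ and $(v+c,e^{-c}Z)$. If $v$ and $z$ are locally Lipschitz, $|z|\le1$ and $z\cdot\nabla v=|\nabla v|$, then $(v,e^{-v}z)$ is a pair with source $e^{-v}(-\diver z+|\nabla v|)$.

\begin{lemma}\label{lem:equiv}
{\rm(i)} Let $(v,Z)$ be a pair with source $G$, and let $w=v\wedge k$ and $\zeta=e^wZ$. Then $|\zeta|\le1$, $(\zeta,Dw)=|Dw|$ and
\begin{equation}\label{trunceq}
-\diver\zeta+|Dw|=e^wG .
\end{equation}
{\rm(ii)} Let $v$ be locally bounded from below, $|z|\le1$ and $F\in L^1_\loc(U)$. Then $(v,e^{-v}z)$ is a pair with source $e^{-v}F$ if and only if $v\in BV_\loc(U)$, $D^jv=0$, $-\diver z+|Dv|=F$, and $(z,D(v\wedge k))=|D(v\wedge k)|$ for all $k$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{prod} and \eqref{chain}. For (ii), put $w_k=v\wedge k$ and $\zeta_k=e^{w_k-v}z$.

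Suppose that we have a pair. By \eqref{trunceq} the measures $|Dw_k|$ are locally bounded uniformly in $k$. Since $v$ is finite a.e., Poincar\'e's inequality gives $v\in BV_\loc(U)$, and $D^jv=0$. Moreover $\zeta_k\to z$ a.e., and $\diver\zeta_k\to|Dv|-F$ locally in total variation. This gives the equation. It also allows us to let $m\to\infty$ in the identity $(\zeta_m,Dw_k)=|Dw_k|$, which holds for $m>k$ by \eqref{chain}.

Conversely, \eqref{prod} and \eqref{chain} give $-\diver(e^{-w_k}z)=e^{-w_k}(F-|Dv|+|Dw_k|)$, and we let $k\to\infty$. Since $e^{-v}\in X(U)$, we also have $(e^{-v}z,Dw_k)=e^{-w_k}|Dw_k|$.
\end{proof}

\begin{lemma}\label{lem:level}
Let $(v,Z)$ be a pair in $\Omega$ with source $G\ge0$. Let $\alpha<\beta$, and suppose that $w=T_\alpha^\beta(v)\in BV(\Omega)$. Then $A=(e^w-e^\alpha)Z$ belongs to $\DM(\Omega)$, and
\begin{equation}\label{Aeq}
-\diver A+|Dw|=(e^w-e^\alpha)G,\qquad|A|\le1-e^{\alpha-w}.
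\end{equation}
Consequently
\begin{equation}\label{balance}
\Big|\int_\Omega|Dw|-\int_\Omega(e^w-e^\alpha)G\Big|\le\int_{\partial\Omega}(1-e^{\alpha-w}).
\end{equation}
If $w$ has trace $\alpha$, then
\begin{equation}\label{level}
\Per\{v>t\}=e^t\int_{\{v>t\}}G\qquad\text{for a.e. }t\in(\alpha,\beta).
\end{equation}
\end{lemma}

\begin{proof}
The equation follows from \eqref{prod} and \eqref{chain}. The bound holds because $A=0$ where $v\le\alpha$, and $|Z|\le e^{-w}$ elsewhere. As $\diver A\le|Dw|$, we have $A\in\DM(\Omega)$, and \eqref{green} gives \eqref{balance}. If the trace is $\alpha$, apply \eqref{balance} with any $\beta'\in(\alpha,\beta)$ in place of $\beta$. By the coarea formula and Fubini's theorem, the two sides of \eqref{level} have the same integral over $(\alpha,\beta')$.
\end{proof}

The exclusion of jumps in the next proof follows the idea, used in \cite{MS,BOP}, of playing the weighted equation against the unweighted inequality.

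\begin{lemma}\label{lem:closure}
Let $(v_n,e^{-v_n}z_n)$ be pairs in $U$ with sources $G_n$, where the $v_n$ are locally bounded from below uniformly in $n$. Suppose that $v_n\to v$ a.e.\ with $v$ finite, $z_n\to z$ weakly$^*$ in $L^\infty(U)^N$, and $G_n\to G$ in $L^1_\loc(U)$. Then $(v,e^{-v}z)$ is a pair with source $G$.
\end{lemma}

\begin{proof}
Clearly $Z=e^{-v}z$ satisfies $|Z|\le e^{-v}$ and $-\diver Z=G$. Let $w=v\wedge k$ and $\zeta=e^wZ$. By \eqref{trunceq} and lower semicontinuity, $w\in BV_\loc(U)$ and $\mu:=e^wG+\diver\zeta\ge|Dw|$. Applying \eqref{prod} to $Z=e^{-w}\zeta$ gives
\begin{equation}\label{sandwich}
(e^{-w})^*|Dw|\le(e^{-w})^*\mu=-(\zeta,De^{-w})\le|De^{-w}|.
\end{equation}
On the jump set this says that $\frac12(e^{-w^+}+e^{-w^-})|w^+-w^-|\le|e^{-w^+}-e^{-w^-}|$, which contradicts the strict convexity of the exponential. So $D^jw=0$, and \eqref{sandwich} is a chain of equalities. By \eqref{chain}, $(Z,Dw)=-(\zeta,De^{-w})=e^{-w}|Dw|$.
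\end{proof}

We also need an inequality of Kato type.

\begin{lemma}\label{lem:kato}
Let $(v_i,Z_i)$, $i=1,2$, be pairs in $U$ with sources $G_i$, and let $E=\{v_1>v_2\}$. Then
\begin{equation}\label{kato}
\int_E(G_2-G_1)\varphi\le\int_E(Z_2-Z_1)\cdot\nabla\varphi\qquad\text{for all }0\le\varphi\in C^1_c(U).
\end{equation}
Moreover $\int_E(G_2-G_1)\le0$ in each of the following cases:
\begin{itemize}
\item[(a)] up to a null set, $E$ lies in a compact subset of $U$;
\item[(b)] $U=\Omega$, $Z_i\in\DM(\Omega)$, and for every $k$ the functions $v_i\wedge k$ belong to $BV(\Omega)\cap L^\infty(\Omega)$ and have the same trace.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w_i=v_i\wedge k$ and $d=w_1-w_2$. By Lemma \ref{lem:equiv}(i) and \eqref{chain}, $|(Z_i,Dw_j)|\le e^{-w_i}|Dw_j|$. Hence
$$(Z_1-Z_2,Dd)\ge(e^{-w_1}-e^{-w_2})(|Dw_1|-|Dw_2|)\ge-C|d|\,|Dd|$$
on the support of $\varphi$. For $\psi=T_0^\eps(d)/\eps$ it follows that $(Z_1-Z_2,D\psi)\ge-C\chi_{\{0<d<\eps\}}|Dd|$, and the mass of the last measure tends to zero with $\eps$. By \eqref{prod},
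$$\int_U\psi\varphi(G_1-G_2)=\int_U\varphi\,(Z_1-Z_2,D\psi)+\int_U\psi(Z_1-Z_2)\cdot\nabla\varphi .$$
Letting $\eps\to0$ and then $k\to\infty$ proves \eqref{kato}. In case (a) take $\varphi=1$ on the compact set. In case (b), $\psi$ has zero trace, so by \eqref{green} the same argument works with $\varphi\equiv1$.
\end{proof}

\section{Notion of solution and existence result}\label{sec:exist}

From now on \eqref{standing} is in force. The function $\Gamma$ is a $C^1$ diffeomorphism of $(0,\infty)$ onto an interval $(a,b)$, and we put $\Gamma(0)=a$. Thus $a>-\infty$ if and only if $g\in L^1(0,1)$. We set
$$H=h\circ\Gamma^{-1},\qquad K(t)=e^{-t}H(t),$$
so that $\Lambda(s)=K(\Gamma(s))W(s)$. Condition \eqref{H2} says that $1/H$ is integrable near $a$. If $a>-\infty$, then \eqref{H2} and \eqref{H3} hold automatically. We agree that $\Lambda(0)=0$, and that $h(u)f=0$ where $f=0$.

\begin{defin}\label{def:sol}
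A measurable function $u:\Omega\to[0,\infty)$ is a \emph{solution} of \eqref{pb} if
\begin{itemize}
\item[(i)] there is $z$ with $\|z\|_\infty\le1$ such that, with $v=\Gamma(u)$, $(v,e^{-v}z)$ is a pair in $\Omega$ with source $K(v)f$;
\item[(ii)] for all $0<\delta<k$, $T_\delta^k(u)$ belongs to $BV(\Omega)$ and has trace $\delta$.
\end{itemize}
A solution has \emph{finite energy} if $u\in BV(\Omega)$. In that case it has zero trace and $D^ju=0$.
\end{defin}

\begin{remark}
The equation in (i) is $-\diver(e^{-\Gamma(u)}z)=e^{-\Gamma(u)}h(u)f$. We use this form because it does not require $h(u)f$ to be locally integrable, which matters when $h$ is unbounded at infinity. If $h$ is bounded at infinity, then (i) implies $h(u)f\in L^1_\loc(\Omega)$.

If $a=-\infty$, then (i) includes the requirement, usual in singular problems, that $u$ be locally bounded away from zero. This rules out point sources. For example, $v=(N-1)\log|x|$ solves $-\Delta_1v+|Dv|=0$ in the sense of distributions, but the divergence of $e^{-v}x/|x|$ is a Dirac mass.
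\end{remark}

The next statement shows that we recover \cite[Definition 4.1]{BOP}.

\begin{proposition}
Let $0\le u\in BV(\Omega)$ and $h(u)f\in L^1_\loc(\Omega)$. If $a=-\infty$, assume that $u$ is locally bounded away from zero. Then $u$ is a solution if and only if it has zero trace, $D^ju=0$, $g(u)\in L^1_\loc(\Omega,|Du|)$, and there is $z\in\DM_\loc(\Omega)$ with $\|z\|_\infty\le1$ such that
$$-\diver z+g(u)|Du|=h(u)f,\qquad(z,D(u\wedge k))=|D(u\wedge k)|\quad\text{for all }k>0 .$$
\end{proposition}

\begin{proof}
Condition (ii) means that the trace of $u$ is zero, and both sets of conditions imply $D^ju=0$. Apply \eqref{chain} to $T_\delta^k(u)$, and let $\delta\to0$ and $k\to\infty$. This shows that $v=\Gamma(u)\in BV_\loc(\Omega)$ if and only if $g(u)\in L^1_\loc(\Omega,|Du|)$, and that then $|Dv|=g(u)|Du|$. Likewise, the pairing conditions for $u$ and for $v$ are both equivalent to $(z,DT_\delta^k(u))=|DT_\delta^k(u)|$ for all $0<\delta<k$. Now use Lemma \ref{lem:equiv}(ii).
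\end{proof}

\begin{theorem}\label{thm:exist}
Assume \eqref{H1} and \eqref{H2}, and let $f$ be admissible. Then \eqref{pb} has a solution. If \eqref{H3} holds as well, then every solution has finite energy, and $\int_\Omega|Du|=\int_\Omega\Lambda(u)f$.
\end{theorem}

\subsection{The energy identity}

\begin{lemma}\label{lem:energy}
Let $u$ be a solution and $v=\Gamma(u)$. Then \eqref{level} holds for a.e.\ $t>a$ with $G=K(v)f$, and
\begin{equation}\label{energy}
\int_0^\infty\Per\{u>s\}\,ds=\int_\Omega\Lambda(u)f .
\end{equation}
The solution has finite energy if and only if this quantity is finite, and then it equals $\int_\Omega|Du|$. If $a>-\infty$, then $\int_\Omega K(v)f\le e^{-a}|\partial\Omega|$. Under \eqref{H1} and \eqref{H3} the energy is finite.
\end{lemma}

\begin{proof}
Lemma \ref{lem:level} gives \eqref{level}, and Fubini's theorem then gives \eqref{energy}. The next assertion follows from the coarea formula and the isoperimetric inequality. If $a>-\infty$, the field $Z=e^{-v}z$ satisfies $|Z|\le e^{-a}$ and $\diver Z\le0$. Hence $Z\in\DM(\Omega)$, and \eqref{green} gives the bound. In this case
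$$\int_\Omega\Lambda(u)f\le W(1)e^{-a}|\partial\Omega|+\sup_{s\ge1}\Lambda(s)\,\|f\|_{L^1(\Omega)},$$
which is finite under \eqref{H1}. If $a=-\infty$, then \eqref{H1} and \eqref{H3} say that $\Lambda$ is bounded.
\end{proof}

\subsection{Approximating problems and their limit}
In the rest of this section \eqref{H1} and \eqref{H2} hold and $f$ is admissible. By \eqref{H1}, $K$ is bounded on $[\alpha,b)$ for every $\alpha>a$.

We raise the boundary value to $1/n$ and cut $h$ off at infinity. Let $n$ be so large that $h(1/n)>0$, and let $a_n=\Gamma(1/n)$. Put
$$K_n(t)=T_0^1\big(n+1-\Gamma^{-1}(t)\big)K(t)\quad\text{for }a<t<b,\qquad K_n(t)=0\quad\text{for }t\ge b .$$
Let $f_n=f+\eps_n$, where $0<\eps_n\le1/n$ and $\eps_nK_n\le1/n$ on $[a_n,\infty)$. We apply Theorem \ref{known}(a) with $h_0(\sigma)=e^{a_n+\sigma}K_n(a_n+\sigma)$, and then Lemma \ref{lem:equiv}(ii). This gives a pair $(v_n,Z_n)$, $Z_n=e^{-v_n}z_n$, with source
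$$G_n=K_n(v_n)f_n,$$
where $v_n\in BV(\Omega)$, $v_n\ge a_n$, and $v_n$ has trace $a_n$. By \eqref{level}, $v_n\le\Gamma(n+1)$. So $u_n=\Gamma^{-1}(v_n)$ is well defined.

\begin{lemma}\label{lem:compact}
Along a subsequence, $z_n\to z$ weakly$^*$ and $u_n\to u$ a.e., where $(u-\delta)^+\in BV(\Omega)$ for every $\delta>0$.
\end{lemma}

\begin{proof}
For $n>1/\delta$, \eqref{level} gives
$$\int_\delta^\infty\Per\{u_n>s\}\,ds=\int_\Omega(W(u_n)-W(\delta))^+G_n\le\sup_{s\ge\delta}\Lambda(s)\,\|f_n\|_{L^1(\Omega)} .$$
So $(u_n-\delta)^+$ is bounded in $BV(\Omega)$, and a diagonal argument concludes.
\end{proof}

We write $v=\Gamma(u)$ and $G=K(v)f$. The following sliding argument needs no monotonicity of $h$.

\begin{lemma}\label{lem:below}
If $a=-\infty$, then the $v_n$ are locally bounded from below, uniformly in $n$.
\end{lemma}

\begin{proof}
Consider a ball compactly contained in $\Omega$, say $B_\rho$, and let $f\ge c>0$ on it. Since $g\notin L^1(0,1)$, \eqref{H2} forces $h(0)=\infty$. So there is $t_0<0$ such that $H\ge8N/(c\rho)$ on $(-\infty,t_0]$ and
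$$\Phi(t):=\int_{-\infty}^t\frac{d\tau}{H(\tau)}\qquad\text{satisfies}\qquad\Phi(t_0)\le\frac{c\rho}4 .$$
On $B_\rho$ let $y=\frac c2(\rho-|x|)\wedge\Phi(t_0)$ and $\zeta=-x/\max\{|x|,\rho/2\}$. Then $\zeta\cdot\nabla y=|\nabla y|\le c/2$ and $-\diver\zeta\le2N/\rho$. We claim that
$$\sigma^*:=\operatorname*{ess\,sup}_{B_\rho}\big(y-\Phi(v_n\wedge t_0)\big)\le0 .$$
This implies $v_n\ge t_0$ in $B_{\rho/2}$, and hence the lemma.

Suppose that $\sigma^*>0$, and let $0<\sigma<\sigma^*$. On the ball $U=\{y>\sigma\}$ put $\underline v=\Phi^{-1}(y-\sigma)$. Then $(\underline v,e^{-\underline v}\zeta)$ is a pair with source
$$\underline G=e^{-\underline v}\big(-\diver\zeta+H(\underline v)|\nabla y|\big)\le\tfrac34cK(\underline v).$$
The set $E=\{\underline v>v_n\}$ has positive measure. Since $v_n\ge a_n$, it lies in a compact subset of $U$. On $E$ we have
$$a_n\le v_n<\underline v<t_0,\qquad\Phi(\underline v)-\Phi(v_n)\le\sigma^*-\sigma .$$
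Now $K$ is positive and uniformly continuous on $[a_n,t_0]$. So for $\sigma$ close to $\sigma^*$ we get $G_n\ge cK(v_n)>\frac34cK(\underline v)\ge\underline G$ on $E$. This contradicts Lemma \ref{lem:kato}(a).
\end{proof}

\subsection{Convergence of the sources and boundary datum}

\begin{lemma}\label{lem:source}
$G_n\to G$ in $L^1_\loc(\Omega)$.
\end{lemma}

\begin{proof}
We have $G_n\to G$ a.e.; on $\{f=0\}$ this follows from $G_n\le1/n$. If $a=-\infty$, dominated convergence applies by Lemma \ref{lem:below}. It also applies if $a>-\infty$ and $h(0)<\infty$.

Let then $a>-\infty$ and $h(0)=\infty$. As in Lemma \ref{lem:energy}, $Z_n\in\DM(\Omega)$ and $\int_\Omega G_n\le e^{-a}|\partial\Omega|$. By Fatou's lemma $G\in L^1(\Omega)$. Hence $f=0$ a.e.\ outside $E=\{u>0\}$. For a.e.\ $t>a$ we have $|\{v=t\}|=0$, so \eqref{level} and dominated convergence give
$$\Per\{v>t\}\le\liminf_n\Per\{v_n>t\}=e^t\int_{\{v>t\}}G .$$
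Letting $t\downarrow a$ we obtain $\Per(E)\le e^a\int_\Omega G$. Now apply \eqref{green} to $Z_n$ and $\chi_E$:
$$\int_\Omega G_n\le\int_EG_n+\frac{|\Omega|}n\le e^{-a}\Per(E)+\frac{|\Omega|}n\le\int_\Omega G+\frac{|\Omega|}n .$$
Together with Fatou's lemma this gives $\int_\Omega G_n\to\int_\Omega G$. By Scheff\'e's lemma, $G_n\to G$ in $L^1(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Lemmas \ref{lem:compact}--\ref{lem:source} and Lemma \ref{lem:closure}, $u$ satisfies Definition \ref{def:sol}(i). To check (ii), let $a<\alpha<\beta<b$, $w_n=T_\alpha^\beta(v_n)$ and $w=T_\alpha^\beta(v)$. Then $w\in BV(\Omega)$ by Lemma \ref{lem:compact}, and $(e^{w_n}-e^\alpha)G_n\le Cf_n$. Using lower semicontinuity, and \eqref{balance} first for $v_n$ and then for $v$, we get
$$\int_\Omega|Dw|+\int_{\partial\Omega}(w-\alpha)\le\lim_n\int_\Omega(e^{w_n}-e^\alpha)G_n=\int_\Omega(e^w-e^\alpha)G\le\int_\Omega|Dw|+\int_{\partial\Omega}(1-e^{\alpha-w}).$$
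Since $1-e^{-t}<t$ for $t>0$, the trace of $w$ is $\alpha$. So $u$ is a solution. The rest is Lemma \ref{lem:energy}.
\end{proof}

\section{Uniqueness and necessity of the assumptions}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Suppose that $he^{-\Gamma}$ is strictly decreasing on $(0,\infty)$.
\begin{itemize}
\item[(i)] Problem \eqref{pb} has a finite energy solution for every admissible $f$ if and only if \eqref{H1}, \eqref{H2} and \eqref{H3} hold. If one of them fails, there is an admissible $f>0$ with no finite energy solution.
\item[(ii)] If \eqref{H2} fails, there is no solution for any $0\le f\in L^1(\Omega)$.
\item[(iii)] If $g\in L^1(0,1)$, there is at most one solution for each $0\le f\in L^1(\Omega)$.
\end{itemize}
\end{theorem}

The hypothesis says that $K$ is strictly decreasing. It implies $h>0$.

\subsection{Uniqueness and the role of \eqref{H2}}

\begin{proof}[Proof of Theorem \ref{thm:sharp}{\rm(ii)}]
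If \eqref{H2} fails, then $a=-\infty$. Suppose that $u$ is a solution, and let $Q(t)=\int_{\{v>t\}}K(v)f$. Since $u>0$ a.e., \eqref{level} and the isoperimetric inequality give $c>0$ and $t_0$ such that
\begin{equation}\label{Qlow}
Q(t)\ge ce^{-t}\quad\text{for }t\le t_0 .
\end{equation}
The function $1/K$ is increasing, and $\int_{-\infty}^{t_0}Q\,d(1/K)\le\int_\Omega f$ by Fubini's theorem. So for every $\tau<t_0$,
$$\frac1c\int_\Omega f\ge\int_\tau^{t_0}e^{-t}\,d\Big(\frac1K\Big)=\frac1{H(t_0)}-\frac1{H(\tau)}+\int_\tau^{t_0}\frac{dt}{H(t)} .$$
As $h(0)>0$, $1/H(\tau)$ stays bounded when $\tau\to-\infty$. Hence \eqref{H2} holds, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}{\rm(iii)}]
Let $u_1,u_2$ be solutions, with pairs $(v_i,Z_i)$. By Lemma \ref{lem:energy}, $Z_i\in\DM(\Omega)$ and $\Per\{v_i>t\}\le e^{t-a}|\partial\Omega|$ for a.e.\ $t>a$. So for $k>a$ the functions $w_i=v_i\wedge k$ belong to $BV(\Omega)$, and they have trace $a$. Lemma \ref{lem:kato}(b) gives
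$$\int_{\{v_1>v_2\}}(K(v_2)-K(v_1))f\le0 .$$
By strict monotonicity and symmetry, $v_1=v_2$ a.e.\ on $\{f>0\}$. Hence $F=e^{w_i}K(v_i)f\in L^1(\Omega)$ does not depend on $i$. By Lemma \ref{lem:equiv}(i), both $w_1-a$ and $w_2-a$ solve $(P_F)$, with fields in $\DM(\Omega)$. Theorem \ref{known}(b) gives $w_1=w_2$, and $k$ is arbitrary.
\end{proof}

\subsection{Corrugated level sets}
By \eqref{level}, $e^{-t}\Per\{v>t\}$ is nonincreasing when the source is nonnegative. We show that it can be almost constant for as long as we wish.

\begin{lemma}\label{lem:corr}
For every $\delta\in(0,1)$ there is $\tau_0>0$ with the following property. Let $0<\tau\le\tau_0$, let $E\subset\R^N$ be a smooth bounded open set, and let $C\subset E$ be compact. Then there is a smooth open set $E'$ with $C\subset E'\Subset E$ and
$$|\partial E'|\ge e^{(1-\delta)\tau}|\partial E|,$$
and there is a smooth $w:\overline E\setminus E'\to[0,\tau]$ such that $w=0$ on $\partial E$, $w=\tau$ on $\partial E'$, and
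$$\nabla w\ne0,\qquad-\diver\frac{\nabla w}{|\nabla w|}+|\nabla w|>0\qquad\text{in }\overline E\setminus E' .$$
\end{lemma}

\begin{proof}
Put $\eps=\delta/5$.

\emph{Step 1. There is a smooth periodic $p:\R\to(0,\infty)$ such that $pp''\ge-1$ and the mean of $(p')^2$ exceeds $1-\eps$.}
Let $y$ solve $yy''=-1$, $y(0)=1$, $y'(0)=0$. It is even and concave, and $(y')^2=-2\log y$. So $y$ reaches zero at some finite $L>0$, and $yy'\to0$ there. Since
$$\int_{-l}^l(y')^2=2l+2y(l)y'(l),$$
the mean of $(y')^2$ on $[-l,l]$ exceeds $1-\eps$ for $l<L$ close to $L$. Extend $y$ periodically from $[-l,l]$. The corners are convex, so the extension satisfies $y''\ge-1/y$ in the sense of distributions. A fine mollification of it, multiplied by a constant slightly less than one, gives $p$.

\emph{Step 2. Definition of $E'$ and $w$.}
Let $\Sigma=\partial E$. For all but countably many unit vectors $e$, the set where the normal to $\Sigma$ equals $\pm e$ is $\mathcal H^{N-1}$-null. Fix such an $e$, and let $\xi(x)=e\cdot x$ on $\Sigma$. Then $\nabla_\Sigma\xi\ne0$ a.e. For small $\eps'>0$, the smooth positive function $\alpha=(|\nabla_\Sigma\xi|^2+\eps')^{-1/2}$ satisfies
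$$q:=\alpha|\nabla_\Sigma\xi|\le1,\qquad\int_\Sigma q^2\ge(1-\eps)|\partial E| .$$
Extend $\xi$ and $\alpha$ to a tubular neighborhood of $\Sigma$, constantly along the normals. Let $d$ be the signed distance from $\Sigma$, positive in $E$. Define $\sigma_0>0$ by $\tau=(\frac12+\eps)\sigma_0^2$. For large $\lambda$ put
$$\phi=\lambda^{-1}\alpha\,p(\lambda\xi),\qquad\sigma=d/\phi,\qquad E'=E\setminus\{0<d\le\sigma_0\phi\},\qquad w=\tfrac12\sigma^2+\eps\sigma_0\sigma .$$
For large $\lambda$ the set $E'$ is smooth and contains $C$, and $w$ has the required range and boundary values.

\emph{Step 3. The differential inequality.}
Uniformly in $\overline E\setminus E'$, as $\lambda\to\infty$,
$$\nabla\phi=\alpha p'(\lambda\xi)\nabla\xi+O(\lambda^{-1}),\qquad D^2\phi=\lambda\alpha p''(\lambda\xi)\nabla\xi\otimes\nabla\xi+O(1),\qquad\alpha|\nabla\xi|\le1+O(\lambda^{-1}).$$
Let $n=\phi\nabla\sigma=\nabla d-\sigma\nabla\phi$. Since $\nabla\phi\perp\nabla d$, we have $|n|\ge1$. In particular $\nabla w\neq0$. Let $\Pi$ be the orthogonal projection onto $n^\perp$. The level set of $\sigma$ through a point $x$ is the zero set of $d-\sigma(x)\phi$. So its mean curvature at $x$ is
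$$-\diver\frac{\nabla\sigma}{|\nabla\sigma|}=-\frac{\operatorname{tr}\big(\Pi(D^2d-\sigma D^2\phi)\big)}{|n|}.$$
Dividing by $|\nabla\sigma|=|n|/\phi$ and using $pp''\ge-1$, we find
$$-\frac1{|\nabla\sigma|}\diver\frac{\nabla\sigma}{|\nabla\sigma|}=\sigma\,(pp'')(\lambda\xi)\,\frac{\alpha^2|\Pi\nabla\xi|^2}{|n|^2}+O(\lambda^{-1})\ge-\sigma-O(\lambda^{-1}).$$
Since $\nabla w=(\sigma+\eps\sigma_0)\nabla\sigma$, the inequality holds for large $\lambda$.

\emph{Step 4. The area.}
The hypersurface $\partial E'$ is the normal graph of $\sigma_0\phi$ over $\Sigma$. Therefore
$$|\partial E'|=\int_\Sigma\sqrt{1+\sigma_0^2q^2p'(\lambda\xi)^2}+O(\lambda^{-1}).$$
By the coarea formula, the image of $q^2\mathcal H^{N-1}|_\Sigma$ under $\xi$ is absolutely continuous. By the Riemann--Lebesgue lemma, $\int_\Sigma q^2p'(\lambda\xi)^2$ tends to $\int_\Sigma q^2$ times the mean of $(p')^2$. Using $\sqrt{1+t}\ge1+t/2-t^2/8$ we get
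$$\liminf_{\lambda\to\infty}\frac{|\partial E'|}{|\partial E|}\ge1+(1-\eps)^2\frac{\sigma_0^2}2-\|p'\|_\infty^4\frac{\sigma_0^4}8\ge1+(1-4\eps)\tau-\tfrac12\|p'\|_\infty^4\tau^2 .$$
The right-hand side exceeds $e^{(1-5\eps)\tau}$ if $\tau\le\tau_0$, where $\tau_0$ depends only on $\delta$.
\end{proof}

Iterating, we obtain solutions whose source is almost entirely located at the top level.

\begin{lemma}\label{lem:block}
Let $r,T,\eps>0$. There are Lipschitz maps $w:\overline{B_r}\to[0,T]$ and $z:\overline{B_r}\to\R^N$, with $|z|\le1$ and $z\cdot\nabla w=|\nabla w|$, such that
$$w=0\ \text{ and }\ z=-x/r\ \text{ on }\partial B_r,\qquad w=T\ \text{ in }B_{r/2}.$$
Moreover $F=-\diver z+|\nabla w|$ is bounded from below by a positive constant, and
\begin{equation}\label{block}
\int_{B_r}e^{-w}F=|\partial B_r|,\qquad\int_{\{w<T\}}F\le\eps .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta$ with $e^T(1-e^{-\delta T})|\partial B_r|\le\eps$, and an integer $n$ with $\tau=T/n\le\tau_0$. Apply Lemma \ref{lem:corr} $n$ times, starting from $E_0=B_r$, with $C=\overline{B_{r/2}}$. We obtain sets $E_0\Supset\dots\Supset E_n$ with $|\partial E_n|\ge e^{(1-\delta)T}|\partial B_r|$, and functions $w_1,\dots,w_n$. On $\overline{E_{i-1}}\setminus E_i$ put $w=(i-1)\tau+w_i$ and $z=\nabla w_i/|\nabla w_i|$. On each $\partial E_i$ the field $z$ is the inner unit normal, so the pieces match.

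In $E_n$ put $w=T$ and
$$z=\vartheta\nabla d-(1-\vartheta)\frac x{2r},\qquad d=\dist(\cdot,\partial E_n),\qquad\vartheta=(1-d/l)^+ .$$
Then $F=N/(2r)$ where $d>l$. Where $d<l$ we have $F\ge\frac1{2l}-\|\Delta d\|_{L^\infty(\{d<l\})}$, which is positive for small $l$. So $F$ has a positive lower bound in $B_r$.

Finally, $-\diver(e^{-w}z)=e^{-w}F$. Integrating over $B_r$ gives the first formula in \eqref{block}. Integrating over $B_r\setminus E_n$ gives
$$\int_{\{w<T\}}F\le e^T\big(|\partial B_r|-e^{-T}|\partial E_n|\big)\le\eps .\qedhere$$
\end{proof}

\subsection{Infinite energy when $g$ is integrable at zero}
We insert the blocks of Lemma \ref{lem:block} one inside another. The next lemma makes room for them.

\begin{lemma}\label{lem:insert}
Let $|\zeta|\le1$ in $B_\rho$, with $-\diver\zeta\in L^1(B_\rho)$ and $-\diver\zeta\ge c>0$. For all small $r>0$ there is a field $\hat\zeta$ in $B_\rho\setminus\overline{B_r}$ with $|\hat\zeta|\le1$, such that $-\diver\hat\zeta$ is a positive integrable function, $\hat\zeta=\zeta$ for $|x|>\rho/2$, and $\hat\zeta=-x/|x|$ for $|x|<2r$.
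\end{lemma}

\begin{proof}
Let $y=(2r/|x|)^{1/4}$, $\mu=(4r/\rho)^{1/4}$ and $\vartheta=T_0^1\big(\frac{y-\mu}{1-\mu}\big)$. Put $\hat\zeta=(1-\vartheta)\zeta-\vartheta x/|x|$. Positivity needs checking only for $2r<|x|<\rho/2$, where
$$-\diver\hat\zeta\ge(1-\vartheta)c-2|\nabla\vartheta|+\frac\vartheta{|x|}=(1-\vartheta)c+\frac{y/2-\mu}{(1-\mu)|x|}.$$
The last term is positive for $|x|<\rho/32$. For $|x|\ge\rho/32$, both this term and $\vartheta$ tend to zero uniformly as $r\to0$.
\end{proof}

The following result does not use monotonicity.

\begin{proposition}\label{prop:nested}
Suppose that $g\in L^1(0,1)$, $h>0$, and \eqref{H1} fails. Then there is $0<f\in L^1(\Omega)$ for which \eqref{pb} has a solution of infinite energy.
\end{proposition}

\begin{proof}
We may assume that $0\in\Omega$. We construct pairs $(v_j,Z_j)$ in $\Omega$, with sources $0<G_j\in L^1(\Omega)$, and levels $t_j=\Gamma(s_j)$, such that
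\begin{equation}\label{induct}
a<v_j\le t_j\ \text{ a.e.},\qquad v_j=t_j\ \text{ and }\ G_j\ge c_j>0\ \text{ near the origin}.
\end{equation}

\emph{The first pair.} Let $w$ and $z$ be given by Theorem \ref{known}(a), with datum $1$ and $h_0(s)=1/s$. Then $w>0$ a.e., and $(w,e^{-w}z)$ is a pair with source $e^{-w}/w$. This source belongs to $L^1(\Omega)$, because the field is bounded. By \eqref{level}, $\Per\{w>t\}\le|\{w>t\}|/t$ for a.e.\ $t$. So $w$ is bounded, by the isoperimetric inequality.

Let $B_{2\rho}\subset\Omega$. On this ball, the function $\underline w=\eps\min\{\rho-|x|,\rho/2\}$ and the field $-e^{-\underline w}x/\max\{|x|,\rho/2\}$ form a pair with source at most $e^{-\underline w}(2N/\rho+\eps)$. On the set $\{\underline w>w\}\subset B_\rho$ we have $e^{-w}/w\ge2e^{-\underline w}/(\eps\rho)$, which is larger if $\eps$ is small. By Lemma \ref{lem:kato}(a), this set is null. Hence $w\ge\eps\rho/2$ in $B_{\rho/2}$. Taking $\eps$ so small that $t_0=a+\eps\rho/2<b$, we set
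$$v_0=(a+w)\wedge t_0,\qquad Z_0=e^{-a-w}z .$$
Then \eqref{induct} holds. Also $G_0/K(v_0)\in L^1(\Omega)$, since $K$ has a positive lower bound on $(a,t_0]$.

\emph{The inductive step.} Choose $\rho_j\le2^{-j}$, smaller than the previous radii, such that the second part of \eqref{induct} holds in $B_{\rho_j}$ and
\begin{equation}\label{rhoj}
\int_{B_{\rho_j}}G_j\le2^{-j}\min\Big\{1,\,K(t_j),\,\frac1{4W(s_j)}\Big\}.
\end{equation}
Recall that $W(s)\to\infty$ as $s\to\infty$, and that \eqref{H1} fails. So we can choose $s_{j+1}>s_j+1$ with $\Lambda(s_{j+1})\ge2^j$, so large that the radius $r$ defined by
$$e^{-t_j}|\partial B_r|=1/W(s_{j+1})$$
is allowed in Lemma \ref{lem:insert} for $\zeta=e^{t_j}Z_j$ in $B_{\rho_j}$. Let $w,z$ now be given by Lemma \ref{lem:block}, with $T=t_{j+1}-t_j$. Define
$$(v_{j+1},Z_{j+1})=\begin{cases}(v_j,Z_j)&\text{in }\Omega\setminus B_{\rho_j},\\(t_j,e^{-t_j}\hat\zeta)&\text{in }B_{\rho_j}\setminus B_r,\\(t_j+w,e^{-t_j-w}z)&\text{in }B_r.\end{cases}$$
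This is a pair satisfying \eqref{induct}. Since the field is unchanged near $\partial B_{\rho_j}$, and by \eqref{block},
$$\int_{B_{\rho_j}}G_{j+1}=\int_{B_{\rho_j}}G_j,\qquad\int_{B_r}G_{j+1}=\frac1{W(s_{j+1})}.$$
Let $Y_{j+1}=\{v_{j+1}=t_{j+1}\}\subset B_r$. Taking $\eps$ small in \eqref{block}, we ensure that
\begin{equation}\label{Yj}
\int_{Y_{j+1}}G_{j+1}\ge\frac1{2W(s_{j+1})},\qquad\int_{B_r\setminus Y_{j+1}}\frac{G_{j+1}}{K(v_{j+1})}\le2^{-j}.
\end{equation}
Splitting $B_{\rho_j}$ into $B_{\rho_j}\setminus B_r$, $B_r\setminus Y_{j+1}$ and $Y_{j+1}$, we obtain
\begin{equation}\label{massj}
\int_{B_{\rho_j}}\frac{G_{j+1}}{K(v_{j+1})}\le2^{-j}+2^{-j}+\frac1{\Lambda(s_{j+1})}\le3\cdot2^{-j}.
\end{equation}

\emph{The limit.} Outside $B_{\rho_j}$ nothing changes after step $j$, and $\int_{B_{\rho_j}}G_i\le2^{-j}$ for $i\ge j$. So the sources converge in $L^1(\Omega)$, and by Lemma \ref{lem:closure} the limit $(v,Z)$ is a pair with source $G>0$. Put $u=\Gamma^{-1}(v)$ and $f=G/K(v)$. Then $f>0$, and $f\in L^1(\Omega)$ by \eqref{massj}. Since $v=v_0$ near $\partial\Omega$, $u$ is a solution. By \eqref{rhoj} and \eqref{Yj},
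$$\int_\Omega\Lambda(u)f=\int_\Omega W(u)G\ge\sum_{j\ge1}W(s_j)\int_{Y_j\setminus B_{\rho_j}}G_j\ge\sum_{j\ge1}\frac14=\infty .$$
The energy is infinite by Lemma \ref{lem:energy}.
\end{proof}

\subsection{Infinite energy when $g$ is not integrable at zero}
Here we have no uniqueness theorem, so we must control all solutions at once.

\begin{lemma}\label{lem:force}
Suppose that $a=-\infty$, $K$ is strictly decreasing and \eqref{H2} holds. Let $x_0\in\partial\Omega$ and $\varrho,s,m>0$. Then there are a ball $B\Subset\Omega\cap B_\varrho(x_0)$, a function $f_B$ on $B$ with $\inf f_B>0$ and $\int_Bf_B\le3m$, and a number $\eta>0$, with the following property. If $0\le f\in L^1(\Omega)$ satisfies
$$f=f_B\ \text{ in }B,\qquad\int_{(\Omega\cap B_{2\varrho}(x_0))\setminus B}f\le\eta,$$
then every solution of \eqref{pb} satisfies $\int_\Omega\Lambda(u)f\ge m\Lambda(s)/4$.
\end{lemma}

\begin{proof}
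Let $\Phi(t)=\int_{-\infty}^td\tau/H(\tau)$ for $t<b$, and let $t_1=\Gamma(s)$. Fix $\delta>0$ such that $t_1+\delta<b$ and
\begin{equation}\label{delta}
\delta K(t_1)+K(t_1)-K(t_1+\delta)\le K(t_1)/8 .
\end{equation}
For $t_0<t_1$ define $r$ by $e^{-t_0}|\partial B_r|=mK(t_1)$. We fix $t_0$ so negative that $2^N|\partial B_r|\Phi(t_0)\le m$ and that $\Omega\cap B_\varrho(x_0)$ contains a closed ball of radius $4r$. We take the center of this ball as the origin.

\emph{Step 1. The datum and a lower barrier.}
Let $w,z,F$ be given by Lemma \ref{lem:block}, with $T=t_1-t_0$. In $B_r$ put
$$\underline v=t_0+w,\qquad f_B=F/H(\underline v),\qquad Y=\{\underline v=t_1\}.$$
By \eqref{block}, with $\eps$ small,
\begin{equation}\label{Ymass}
\int_{B_r}K(\underline v)f_B=mK(t_1),\qquad\frac m2\le\int_Yf_B\le m,\qquad\int_{B_r\setminus Y}f_B\le m .
\end{equation}
Let $C_0=\frac{N-1}r\sup_{t\le t_0}1/H(t)$. Choose $0<l\le r$ with
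$$C_0l<\min\{\Phi(t_0),\,\Phi(t_0+\delta)-\Phi(t_0)\},$$
and put $R=r+l$, $M=\Phi(t_0)/l$ and $B=B_R$. For $r<|x|<R$ define
$$\underline v=\Phi^{-1}\big(M(R-|x|)\big),\qquad z=-\frac x{|x|},\qquad f_B=M+\frac{N-1}{|x|H(\underline v)}\in[M,M+C_0].$$
The integral of $f_B$ over this shell is at most $2^N|\partial B_r|\Phi(t_0)\le m$, so $\int_Bf_B\le3m$. Moreover $(\underline v,e^{-\underline v}z)$ is a pair in $B$ with source $K(\underline v)f_B$, and $\underline v\to-\infty$ at $\partial B$.

Let $u$ be a solution with datum $f$ as in the statement, and let $(v,Z)$ be its pair, with source $G=K(v)f$. Since $v$ is bounded from below in $B$, the set $\{\underline v>v\}$ lies in a compact subset of $B$. On this set $G>K(\underline v)f_B$. Lemma \ref{lem:kato}(a) therefore gives
\begin{equation}\label{lower}
v\ge\underline v\quad\text{a.e.\ in }B .
\end{equation}

\emph{Step 2. An upper barrier.}
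Define $\tau$ by $\Phi(\tau)=\Phi(t_0+\delta)-\Phi(t_0)-C_0l$. Put
$$\overline v=\underline v+\delta\ \text{ in }B_r,\qquad\overline v=\Phi^{-1}\big((M+C_0)(R-|x|)^++\Phi(\tau)\big)\ \text{ in }B_{2R}\setminus B_r,$$
and extend $z$ by $-R^{N-1}x/|x|^N$ outside $B$. Then $\overline v$ and $z$ are Lipschitz, and $(\overline v,e^{-\overline v}z)$ is a pair in $B_{2R}$. Its source $\overline G$ satisfies
$$\overline G=e^{-\delta}K(\underline v)f\ \text{ in }B_r,\qquad\overline G\ge K(\overline v)f\ \text{ in }B\setminus B_r,\qquad\overline G=0\ \text{ outside }B .$$
Let $E=\{v>\overline v\}$ and $O=B_\varrho(x_0)\setminus\overline{B_{3R/2}}$. In $E\cap(B\setminus B_r)$ we have $\overline G\ge G$. In $E\setminus B$ we have $\overline v=\tau$, $G\le K(\tau)f$ and $|Z|\le e^{-\tau}$. Fix $\varphi\in C_c^1(B_{2R})$ with $0\le\varphi\le1$ and $\varphi=1$ in $B_{3R/2}$. Then \eqref{kato} gives
\begin{equation}\label{upper}
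\int_{E\cap B_r}(\overline G-G)\le\mathcal E:=K(\tau)\eta+2e^{-\tau}\|\nabla\varphi\|_\infty\,|\{v>\tau\}\cap O| .
\end{equation}

\emph{Step 3. The error $\mathcal E$ is small.}
Fix $\psi\in C_c^1(B_{2\varrho}(x_0)\setminus\overline B)$ with $0\le\psi\le1$ and $\psi=1$ in $O$. For $L>0$ let $\alpha=\tau-L$ and $\tilde w=T_\alpha^\tau(v)-\alpha$. This function has zero trace, and we extend it by zero outside $\Omega$. The corresponding field $A$ in \eqref{Aeq} has zero normal trace and $|A|\le1$. Testing \eqref{Aeq} with $\psi$ we get
$$\int_O|D\tilde w|\le\int_{\R^N}|\nabla\psi|+e^\tau K(\alpha)\eta .$$
The set $O$ is a connected Lipschitz domain, and $\tilde w$ vanishes on $O\setminus\Omega$, which has positive measure. By Poincar\'e's inequality,
$$L\,|\{v>\tau\}\cap O|\le\int_O\tilde w\le C\big(1+e^\tau K(\tau-L)\eta\big),$$
where $C$ does not depend on $L$, $\eta$, $f$ or $u$. Choosing first $L$ large and then $\eta$ small, we obtain $\mathcal E\le mK(t_1)/8$.

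\emph{Step 4. Conclusion.}
By \eqref{lower}, $K(\underline v)f-G\ge0$ in $B_r$. By \eqref{upper} and \eqref{Ymass}, the integral of this function over $E\cap Y$ is at most $\mathcal E+\delta mK(t_1)$. On $Y\setminus E$ the function is at most $(K(t_1)-K(t_1+\delta))f$. Using \eqref{Ymass} and \eqref{delta} we find
$$\int_YG\ge\Big(\frac12-\frac18-\frac18\Big)mK(t_1)=\frac m4K(t_1).$$
Since $u\ge s$ on $Y$, it follows that $\int_\Omega\Lambda(u)f=\int_\Omega W(u)G\ge m\Lambda(s)/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}{\rm(i)}]
Sufficiency is Theorem \ref{thm:exist}. Suppose that one of the three conditions fails. If \eqref{H2} fails, we use part (ii). If $a>-\infty$, then it is \eqref{H1} that fails. In this case the solution of Proposition \ref{prop:nested} is the only one, by part (iii).

In the remaining case $a=-\infty$, \eqref{H2} holds, and $\Lambda$ is unbounded on $(0,\infty)$. Fix $x_0\in\partial\Omega$. We choose $d_j\downarrow0$ inductively, and write $\Omega_j=\{x\in\Omega:\dist(x,\partial\Omega)<d_j\}$. Start with $d_0$ so large that $\Omega_0=\Omega$, and with $\eta_0=1$. At step $j\ge1$ put $m_j=2^{-j-3}\min_{i<j}\eta_i$, and choose $s_j$ with $m_j\Lambda(s_j)\ge j$. Lemma \ref{lem:force}, applied with $d_{j-1}/2$, $s_j$ and $m_j$, gives a ball $B^j\subset\Omega_{j-1}$, a function $f_{B^j}$ and a number $\eta_j$. Then choose $d_j\le d_{j-1}/2$ with $B^j\cap\Omega_j=\emptyset$. Define
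$$f=f_{B^j}\ \text{ in }B^j,\qquad f=\frac{2^{-j-1}}{|\Omega|}\min_{i\le j}\eta_i\ \text{ in }\Omega_{j-1}\setminus(\Omega_j\cup B^j).$$
This datum is admissible, and $\int_{\Omega_{j-1}\setminus B^j}f\le\eta_j$ for every $j$. So every solution satisfies $\int_\Omega\Lambda(u)f\ge j/4$ for all $j$. By Lemma \ref{lem:energy}, no solution has finite energy.
\end{proof}

\section{Examples and final remarks}\label{sec:rem}

\subsection{Powers}
Let $g(s)=s^{-\theta}$ and $h(s)=s^{-\gamma}$ for large $s$, with $\theta,\gamma\in\R$. At infinity, $e^{-\Gamma}W$ is comparable to $s^{\min\{\theta,1\}}$. So \eqref{H1} means $\gamma\ge\min\{\theta,1\}$, which allows an unbounded $h$ when $\theta<0$.

Suppose instead that these formulas hold near zero, with $\gamma\ge0$. Then \eqref{H2} means $\theta<\gamma+1$. For $\theta\ge1$ the function $e^{-\Gamma}W$ is comparable to $s^\theta$ near zero. So \eqref{H3} means that $\theta<1$ or $\gamma\le\theta$.

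In particular, for $\gamma\ge0$ the Dirichlet problem for
$$-\Delta_1u+\frac{|Du|}{u^\theta}=\frac f{u^\gamma}$$
has a finite energy solution for every admissible $f$ exactly when
$$\theta<1\ \text{ and }\ \gamma\ge\theta,\qquad\text{or}\qquad1\le\gamma\le\theta<\gamma+1 .$$

\subsection{The case $h\equiv1$}
Here a finite energy solution exists for every admissible $f$ if and only if
$$g\in L^1(0,1)\qquad\text{and}\qquad\liminf_{s\to\infty}\int_s^{s+L}g>0\quad\text{for some }L>0 .$$
Indeed, \eqref{H2} is the first condition, and it implies \eqref{H3}. The second condition gives \eqref{H1} by summing a geometric series. Conversely, \eqref{H1} implies it, because $\Lambda(s+L)\ge L\exp(-\int_s^{s+L}g)$.

\subsection{On the hypotheses}
When $g\notin L^1(0,1)$, some positivity of the datum is needed. The proof of \eqref{Qlow} does not use monotonicity, and \eqref{Qlow} is impossible if $f$ has compact support.

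The monotonicity in Theorem \ref{thm:sharp}(i) cannot simply be removed. Suppose that $g\in L^1(0,1)$ and $h(s_0)=0$, and apply Theorem \ref{thm:exist} to $h\chi_{[0,s_0]}$. By \eqref{level} the solution does not exceed $s_0$. So it solves \eqref{pb}, whatever $h$ does beyond $s_0$. Still, for $g\in L^1(0,1)$ and an arbitrary $h>0$, Lemma \ref{lem:energy} and Proposition \ref{prop:nested} show that \eqref{H1} holds if and only if all solutions, for all data, have finite energy.

Two questions are not settled here. One is uniqueness when $g\notin L^1(0,1)$. The other is an exact criterion for the existence of at least one finite energy solution for every datum, when $he^{-\Gamma}$ is not strictly decreasing.

\end{document}
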